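\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\proj}[1]{\bigl|#1|\theta^{\perp}\bigr|}

\begin{document}

\title{On the Comparison of Sections with Projections via the Minkowski Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosle bounded the measure of a convex body $K$ by that of a convex body $L$, in terms of the circumradius of $K$ and the inradius of $L$, when the central hyperplane sections of $K$ are no larger than the corresponding projections of $L$. We give a short proof of his theorem, both for volume and for general measures. The tangent plane inequality for the Minkowski functional of $L$ takes the place of surface area measures, Fourier analysis and Ball's theorem on shadows. The same inequality also yields an elementary proof of Hosle's recent estimate in terms of the dimension and the isotropic constant alone.
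\end{abstract}

\maketitle

\section{Introduction}

A basic question of geometric tomography is whether inequalities between the sections or projections of two bodies pass to their volumes. The problems of Busemann and Petty \cite{BP} and of Shephard \cite{Shephard} ask, respectively:

\textit{Of two origin-symmetric convex bodies in $\R^n$, must the one with smaller central hyperplane sections, or the one with smaller hyperplane projections, have the smaller volume?}

For sections this holds exactly when $n\le 4$, and for projections exactly when $n\le 2$. The survey \cite{GKZ} gives the history. Giannopoulos and Koldobsky \cite{GK}, answering a question of V.~Milman, showed that $|K|\le|L|$ in every dimension if the projections of $K$ are bounded by the sections of $L$. Hosle \cite{Hosle} studied the opposite hypothesis,
\begin{equation}\label{hyp}
|K\cap\theta^\perp|\le\proj{L}\qquad\text{for all }\theta\in S^{n-1},
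\end{equation}
together with its analog for measures, which uses a notion of projection due to Livshyts \cite{Livshyts}.

Throughout, $n\ge2$, and $\mu$ is a measure on $\R^n$ with a locally integrable Borel density $g\ge 0$. We write $\mu_{n-1}(K\cap\theta^\perp)=\int_{K\cap\theta^\perp}g$. A body is \emph{centered} if its barycenter is the origin, and $L_K$ denotes the isotropic constant of $K$.

\begin{definition}
For a convex body $L$, a compact convex set $C$ and $\theta\in S^{n-1}$, put
\[
\mu_1(L,C)=\liminf_{\varepsilon\to0^+}\frac{\mu(L+\varepsilon C)-\mu(L)}{\varepsilon},
\qquad
P_{\mu,L}(\theta)=\frac n2\int_0^1\mu_1(tL,[-\theta,\theta])\,dt .
\]
\end{definition}

\subsection{The Comparison Theorem}
Our purpose is to give a simpler proof of the following result, which is Theorem 1.2 of \cite{Hosle}.

\begin{theorem}\label{main}
Suppose that the convex bodies $K,L\subset\R^n$ satisfy $K\subseteq RB_2^n$ and $rB_2^n\subseteq L$.
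\begin{enumerate}[(a)]
\item Assume \eqref{hyp}. If $0\in K$, then $|K|\le\frac Rr|L|$. If $K$ is centered, in particular if it is origin-symmetric, then
\[
|K|\le\min\left(\frac Rr,\ cL_K^{\frac12}n^{\frac34}\left(\frac Rr\right)^{\frac n{2n-1}}\right)|L|
\]
with an absolute constant $c$. One may take $c=26$.
\item Assume that $\mu_{n-1}(K\cap\theta^\perp)\le P_{\mu,L}(\theta)$ for all $\theta\in S^{n-1}$. Then
\[
\mu(K)\le\frac{R}{r\left(1-\frac1n\right)}\,\mu(L).
\]
\end{enumerate}
\end{theorem}

For origin-symmetric bodies in John's position one can take $R=\sqrt n$ and $r=1$, which gives Corollary 1.3 of \cite{Hosle}.

\begin{remark}
Part (a) is printed in \cite{Hosle} with no condition on the position of $K$. The proof there uses $0\in K$ for the first bound, through the radial function, and it explicitly uses $K=-K$ for the second. Some condition is needed, since Remark \ref{example} shows that the statement is otherwise false. Our hypotheses include every case proved in \cite{Hosle}. In (b) we also drop the symmetry of $L$ and the continuity of $g$, both of which are assumed there.
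\end{remark}

The proof of (b) in \cite{Hosle} rests on a Cauchy formula for measures. That formula is derived from Livshyts's representation of $\mu_1$ by weighted surface area measures, an approximation argument, two Fourier transforms of distributions and Parseval's formula on the sphere. The proof of (a) uses the classical Cauchy formula, an inequality of Milman and Pajor \cite{MP}, and a theorem of Ball \cite{BallShadows} on the smallest shadow of a convex body.

We keep two ideas of Hosle: averaging the hypothesis over the sphere, and multiplying two estimates to reach the exponent $\frac n{2n-1}$. However, everything we need about projections comes from Lemma \ref{key}, which uses only that the convex function $\norm{\cdot}_L$ lies above its tangent planes. We never integrate over the boundary of $K$ or $L$. The only geometric theorem that we quote is Brunn's, and it enters only in the bound involving $L_K$.

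\subsection{Removing the Radii}
Hosle \cite{Hosle2} recently proved the following estimate, with an unspecified absolute constant in place of $10$.

\begin{theorem}\label{free}
If $K,L\subset\R^n$ are convex bodies satisfying \eqref{hyp} and $K$ is centered, then
\[
|K|\le\bigl(10\sqrt n\,L_K\bigr)^{\frac n{n-1}}|L|.
\]
\end{theorem}

Since $L_K$ is bounded by an absolute constant, by the theorem of Klartag and Lehec \cite{KL}, he concluded that $|K|\le c\sqrt n\,|L|$. This gives another route to the second bound in Theorem \ref{main}(a). That route passes through Zhang's projection inequality and the volume ratio theorem of Bourgain--Milman and Ball for subspaces of $L_1$. In Section 4 we show that Lemma \ref{key} and Jensen's inequality can replace both. The proof of Theorem \ref{main}, in Sections 2 and 3, is independent of Section 4, and none of our proofs uses \cite{KL}.

\section{Preliminaries and Two Lemmas}

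\subsection{Notation and Spherical Averages}
We write $|\cdot|$ for volume in the appropriate dimension and for the Euclidean norm, and $\omega_n=|B_2^n|$. Integrating $e^{-|x|^2/2}$ over $\sqrt nB_2^n$ shows that
\[
\omega_n^{\frac1n}\le \frac{a}{\sqrt n},\qquad\text{where } a:=\sqrt{2\pi e}.
\]
The support function, radial function and Minkowski functional are $h_C(v)=\max_{y\in C}\ip vy$, $\rho_K(\theta)=\max\{s\ge0:s\theta\in K\}$ and $\norm x_L=\min\{t\ge0:x\in tL\}$.

Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and let $\kappa=\frac{\omega_{n-1}}{n\omega_n}$. For $v\in\R^n$ and a Borel function $f\ge0$ we have the standard identities
\begin{equation}\label{averages}
\int_{S^{n-1}}|\ip v\theta|\,d\sigma(\theta)=2\kappa|v|,
\qquad
\int_{S^{n-1}}\Bigl(\int_{\theta^\perp}f\Bigr)d\sigma(\theta)=(n-1)\kappa\int_{\R^n}\frac{f(x)}{|x|}\,dx .
\end{equation}
For the first, take $|v|=1$ and project each hemisphere onto the unit ball of $v^\perp$; the Jacobian is $|\ip v\theta|$. In the second, both sides integrate $f$ against a rotation invariant measure that gives mass $\omega_{n-1}s^{n-1}$ to $sB_2^n$ for every $s>0$.

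\subsection{An Upper Bound for Projections}
Let $L$ be a convex body with $rB_2^n\subseteq L$, where $r>0$. The convex function $\norm\cdot_L$ has a gradient $u(x)$ at almost every $x$. At such a point, convexity and subadditivity give
\begin{equation}\label{tangent}
\norm x_L+\ip{u(x)}y\le\norm{x+y}_L\le\norm x_L+\norm y_L\qquad(y\in\R^n).
\end{equation}
Since $\norm y_L\le|y|/r$, it follows that
\begin{equation}\label{ubound}
\ip{u(x)}y\le\norm y_L\qquad\text{and}\qquad|u(x)|\le\frac1r .
\end{equation}

The next lemma is a one-sided form of the coarea formula. The link between directional derivatives and projections of level sets is familiar from Zhang's affine Sobolev inequality \cite{Zhang}. The inequality that we need can be read directly from the definition of $\mu_1$.

\begin{lemma}\label{key}
For every compact convex set $C$ containing the origin,
\[
\int_0^1\mu_1(tL,C)\,dt\le\int_Lh_C(u(x))\,d\mu(x).
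\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a point $x$ where $u(x)$ exists. Suppose that $x\in(tL+\varepsilon C)\setminus tL$ for some $t\in(0,1]$. Then $x\in L+\varepsilon C$, and $x-\varepsilon y\in tL$ for some $y\in C$. By \eqref{tangent},
\[
\norm x_L-\varepsilon h_C(u(x))\le\norm{x-\varepsilon y}_L\le t<\norm x_L .
\]
So all such $t$ lie in an interval of length $\varepsilon h_C(u(x))$. As $tL\subseteq tL+\varepsilon C$, Fubini's theorem gives
\[
\int_0^1\frac{\mu(tL+\varepsilon C)-\mu(tL)}{\varepsilon}\,dt\le\int_{L+\varepsilon C}h_C(u(x))\,d\mu(x).
\]
Let $\varepsilon\to0$. On the left apply Fatou's lemma. On the right the integrand is bounded, and the compact sets $L+\varepsilon C$ decrease to $L$.
\end{proof}

Taking $C=[-\theta,\theta]$ gives
\begin{equation}\label{Pbound}
P_{\mu,L}(\theta)\le\frac n2\int_L|\ip{u(x)}\theta|\,d\mu(x).
\end{equation}
Adding to $tL$ a segment of length $\ell$ parallel to $\theta$ increases its volume by $\ell\, t^{n-1}\proj L$. Hence $P_{\lambda,L}(\theta)=\proj L$ for Lebesgue measure $\lambda$. For the same reason, taking $\mu=\lambda$ and $C=[0,\theta]$, and noting that $h_C(u)\le\norm\theta_L$ by \eqref{ubound}, we obtain
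\begin{equation}\label{chord}
\proj L\le n|L|\,\norm\theta_L .
\end{equation}
This last inequality is classical; compare Rogers and Shephard \cite{RS}.

\subsection{A Lower Bound for Sections}
Let $K$ be a centered convex body and let $X$ be uniformly distributed in $K$. Put $A=(\E\,XX^T)^{1/2}$, so that $|A\theta|^2=\E\ip X\theta^2$. The isotropic constant is defined by
\[
\det A=L_K^n|K|.
\]
Expanding the determinant shows that independent copies $Z_1,\dots,Z_n$ of any bounded random vector $Z$ in $\R^n$ satisfy the well-known identity
\begin{equation}\label{det}
n!\,\det(\E\,ZZ^T)=\E\det(Z_1,\dots,Z_n)^2 .
\end{equation}
The simplex with vertices $0,X_1,\dots,X_n$ lies in $K$, so $|\det(X_1,\dots,X_n)|\le n!\,|K|$. Thus \eqref{det} gives $L_K^{2n}\le n!$, and we recover the crude bound $L_K\le\sqrt n$.

The following is the easy half of an estimate of Hensley \cite{Hensley}, which Fradelizi \cite{Fradelizi} extended to centered bodies. We include the standard entropy argument; compare Bobkov and Madiman \cite{BM}.

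\begin{lemma}\label{section}
For every $\theta\in S^{n-1}$ we have $|K|\le a\,|A\theta|\,|K\cap\theta^\perp|$.
\end{lemma}

\begin{proof}
The variable $Y=\ip X\theta$ has mean $0$, variance $|A\theta|^2$ and density $f(t)=|K\cap(\theta^\perp+t\theta)|/|K|$. Brunn's theorem says that $f^{1/(n-1)}$ is concave on its support, so $f$ is log-concave. Let $\gamma$ be the Gaussian density with the same mean and variance. Jensen's inequality gives $\E\log\frac{\gamma(Y)}{f(Y)}\le\log\int\gamma=0$, and a second application gives
\[
\log f(0)\ge\E\log f(Y)\ge\E\log\gamma(Y)=-\log\bigl(a|A\theta|\bigr).\qedhere
\]
\end{proof}

\section{Estimates in Terms of the Radii}

\begin{proof}[Proof of Theorem \ref{main}]
$(b)$ By the hypothesis and \eqref{Pbound},
\[
\int_{K\cap\theta^\perp}g\le\frac n2\int_L|\ip{u(x)}\theta|\,d\mu(x).
\]
Average over $\theta$ using \eqref{averages}, and divide by $n\kappa$. With \eqref{ubound}, this yields
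\begin{equation}\label{master}
\Bigl(1-\frac1n\Bigr)\int_K\frac{d\mu(x)}{|x|}\le\int_L|u(x)|\,d\mu(x)\le\frac{\mu(L)}r .
\end{equation}
Since $|x|\le R$ on $K$, part (b) follows.

$(a)$ Condition \eqref{hyp} is the hypothesis of (b) for $\mu=\lambda$. If $0\in K$, polar coordinates and \eqref{master} give
\[
|K|=\omega_n\int_{S^{n-1}}\rho_K^n\,d\sigma\le R\,\omega_n\int_{S^{n-1}}\rho_K^{n-1}\,d\sigma
=R\Bigl(1-\frac1n\Bigr)\int_K\frac{dx}{|x|}\le\frac Rr|L| .
\]

Now let $K$ be centered, and put $\tau=|K|/|L|$. Lemma \ref{section}, \eqref{hyp} and \eqref{chord} give
\begin{equation}\label{pointwise}
\tau\le an\,|A\theta|\,\norm\theta_L\qquad\text{for all }\theta\in S^{n-1}.
\end{equation}
We use this in two directions. If $\theta$ is an eigenvector for the least eigenvalue of $A$, then
\[
|A\theta|\le(\det A)^{\frac1n}=L_K|K|^{\frac1n}\qquad\text{and}\qquad\norm\theta_L\le\frac1r .
\]
If $\theta$ points to a point of $L$ farthest from the origin, then $L\subseteq\norm\theta_L^{-1}B_2^n$, so
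\[
\norm\theta_L\le\Bigl(\frac{\omega_n}{|L|}\Bigr)^{\frac1n}\le\frac a{\sqrt n\,|L|^{\frac1n}},\qquad\text{while}\qquad|A\theta|\le R .
\]
Multiplying these two instances of \eqref{pointwise} gives $\tau^2\le M\frac Rr\tau^{1/n}$, where $M=a^3n^{3/2}L_K$. That is,
\[
\tau\le M^{\frac1{4n-2}}\,M^{\frac12}\Bigl(\frac Rr\Bigr)^{\frac n{2n-1}} .
\]
Since $M\le a^3n^2\le3^{4n-2}$, the first factor is at most $3$. The second bound follows, as $3a^{3/2}<26$.
\end{proof}

\begin{remark}\label{example}
The second bound in (a) can fail when $K$ is not centered, even if the origin is an interior point. For $0<\delta<\frac12$, consider in $\R^2$
\[
K=\{x:|x_2|-\delta\le x_1\le1-\delta\},\qquad L=[-2,2]\times[-3\delta,3\delta].
\]
The triangle $K$ has area $1$ and diameter $2$, and we may take $R=2$ and $r=3\delta$. Let $v$ be a unit vector. If $|v_1|\ge\frac12$, the projection of $L$ onto $\R v$ has length at least $2$. If $|v_1|<\frac12$, then $|v_2|-|v_1|>\frac13$, so $sv\in K$ forces $|s|\le3\delta$, and $K\cap\R v\subseteq L$. Thus \eqref{hyp} holds. But $|K|/|L|=\frac1{24\delta}$, whereas $(R/r)^{2/3}$ has order $\delta^{-2/3}$ and $L_K$ does not depend on $\delta$.
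\end{remark}

\section{An Estimate without the Radii}

For Theorem \ref{free} we need one more fact. Its proof borrows the exponential weight that Ball \cite{BallRatio} used for non-symmetric bodies.

\begin{lemma}\label{detlemma}
Let $L$ be a centered convex body, and suppose that $\ip{v_i}y\le1$ for all $y\in L$ and $1\le i\le n$. Then $|\det(v_1,\dots,v_n)|\le e^n/|L|$.
\end{lemma}

\begin{proof}
We may assume that the determinant is nonzero. By Jensen's inequality and the substitution $s_i=\ip{v_i}y$,
\[
|L|\le\int_Le^{\sum_i\ip{v_i}y}\,dy\le\frac1{|\det(v_1,\dots,v_n)|}\Bigl(\int_{-\infty}^1e^s\,ds\Bigr)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Translating $L$ changes neither the hypothesis nor the conclusion, so let $L$ be centered. Let $U$ be the value of $u$ at a uniform random point of $L$, and put $B=(\E\,UU^T)^{1/2}$. (Up to scaling, $\{x:|Bx|\le1\}$ is the ellipsoid of Lutwak, Yang and Zhang \cite{LYZ}, who proved sharp volume estimates for it.) By \eqref{ubound}, Lemma \ref{detlemma} applies to any $n$ values of $U$. Hence \eqref{det} and $n!\ge(n/e)^n$ give
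\begin{equation}\label{detB}
(\det B)^{\frac1n}\le\Bigl(\frac{e^{2n}}{n!\,|L|^2}\Bigr)^{\frac1{2n}}\le\frac{e^{3/2}}{\sqrt n\,|L|^{\frac1n}} .
\end{equation}
By \eqref{Pbound} and the Cauchy--Schwarz inequality, $\proj L\le\frac n2|L|\,|B\theta|$. With Lemma \ref{section} and \eqref{hyp}, this shows that $\tau=|K|/|L|$ satisfies
\[
\tau\le\frac{an}2\,|A\theta|\,|B\theta|\qquad\text{for all }\theta\in S^{n-1}.
\]

We finish with the dimension count used in \cite{Hosle2}. Let $\alpha_1\le\dots\le\alpha_n$ and $\beta_1\ge\dots\ge\beta_n$ be the eigenvalues of $A$ and $B$, and fix corresponding orthonormal eigenbases. The span of the eigenvectors for $\alpha_1,\dots,\alpha_k$ and the span of those for $\beta_k,\dots,\beta_n$ have dimensions adding up to $n+1$. They therefore share a unit vector, and so $\tau\le\frac{an}2\alpha_k\beta_k$. Taking the geometric mean over $k$ and using \eqref{detB}, we obtain
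\[
\tau\le\frac{an}2(\det A\,\det B)^{\frac1n}\le\frac{ae^{3/2}}2\sqrt n\,L_K\,\tau^{\frac1n}.
\]
Since $ae^{3/2}/2<10$, the theorem follows.
\end{proof}

\end{document}
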